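\documentclass{article}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\clA}{\mathcal{A}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clI}{\mathcal{I}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\clT}{\mathcal{T}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cpl}{\mathrm{cpl}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\coh}{coh}
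\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mcat}{mcat}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A homotopy hypothesis for weak multiple categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that the algebras for every finitary generalised signature form a
  left proper combinatorial model category whose cofibrant objects are the
  computads, and we identify the $\infty$-category that it presents. We then
  prove the homotopy hypothesis for the fully weak multiple categories proposed
  by Markakis: their model category presents the $\infty$-category of complete
  multiple Segal spaces. This holds even though some computads are not fibrant,
  so that the naive coherence theorem is false. Finally, we show that spaces,
  $n$-uple $\infty$-categories and $(\infty,n)$-categories are all presented by
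  localisations of this one model category.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The basic test for an algebraic definition of a higher structure is whether it
has the expected homotopy theory. For globular $\infty$-groupoids, this test is
Grothendieck's homotopy hypothesis. For structures with several kinds of arrows,
such as double and multiple categories, the expected homotopy theory is that of
multisimplicial spaces satisfying the Segal condition in every direction.
Algebraic definitions are harder to come by in this case, since the associator
for one kind of arrow must be a cell involving the other kinds.

Markakis~\cite{markakis} introduced signatures whose sorts form a direct
category, and showed that their computads are the cofibrant objects of the weak
factorisation system generated by the boundary inclusions
$\partial\bbD^i\subseteq\bbD^i$. He also proposed a signature $\Sigma_{\mcat}$
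for multiple categories that are weak in all of their infinitely many
directions. This raises two questions. Is the factorisation system part of a
model structure? And does the proposed definition pass the test above? We answer
both affirmatively.

A signature has no equations, so it can be interpreted in spaces as well as in
sets. In Section~\ref{sec:spaces}, we show that the two interpretations have the
same cell complexes. In Section~\ref{sec:model}, we deduce that the algebras for
\emph{every} finitary signature carry a \emph{canonical} left proper
combinatorial model structure with the given cofibrations
(Theorem~\ref{thm:model}). Its weak equivalences are defined from the trivial
fibrations alone, without reference to any intended semantics.

In Section~\ref{sec:segal}, we introduce a completeness condition for multiple
Segal spaces. It says that paths between cells are the same as equivalences in
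all directions at once. Every multiple Segal space maps to a complete one by a
trivial fibration (Theorem~\ref{thm:completion}). Our main result,
Theorem~\ref{thm:main} in Section~\ref{sec:multiple}, is an equivalence of
$\infty$-categories
\[
  \Alg_{\Sigma_{\mcat}}[\text{weak equivalences}^{-1}]
  \;\simeq\; \{\text{complete multiple Segal spaces}\}.
\]
Under it, every fibrant weak multiple category maps to its multiple Segal space
by a trivial fibration, and every complete multiple Segal space receives a
trivial fibration from a computad.

One would expect to prove this by showing that every computad is fibrant, that
is, that a cell can be transported along a coherence of its boundary. This is
false already for squares (Proposition~\ref{prop:not-fibrant}). Instead, we
argue by induction on the number of directions. The arrows in one direction form
a weak multiple category in the remaining ones, and the inductive hypothesis
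shows that certain cells become invertible in any complete multiple Segal space.
Invertibility turns the homotopies that exist in an algebra, which do not respect
identities, into homotopies that do.

Finally, in Section~\ref{sec:examples}, we show that the homotopy theory of weak
multiple categories contains those of spaces, of $n$-uple $\infty$-categories
and of $(\infty,n)$-categories. We do not give explicit generating trivial
cofibrations. Our comparison uses that a prism on a grid is again a grid, so it
makes no claim about globular signatures.

\subsection*{Related Work}

Henry~\cite{henry-hh} reduced Grothendieck's homotopy hypothesis to a conjecture
on elementary expansions, and a proof of both has recently been
announced~\cite{openai}. That approach relies on all objects being fibrant.
Minimal semi-model structures with prescribed cofibrations exist in great
generality~\cite{henry-minimal}. For signatures, we obtain a Quillen model
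structure together with a description of its $\infty$-category. Our description
of algebras is that of iterated algebraic injectives~\cite{bourke}, and the
construction in Proposition~\ref{prop:discrete} is that of
Nikolaus~\cite{nikolaus}.

The weak multiple categories of Grandis and Par\'e~\cite{grandis-pare} keep one
direction strict. Fairbanks and Shulman~\cite{fairbanks-shulman} study double
categories that are weak in both directions. They show that Garner's cubical
bicategories need an extra \emph{tidiness} condition, and
Proposition~\ref{prop:not-fibrant} is an instance of the same phenomenon. We
know of no earlier comparison between a fully weak algebraic notion of multiple
category and a homotopical one.

For $n$-uple Segal spaces, see~\cite{barwick,haugseng}. Our notion of
equivalence is a coherent form of Campbell's \emph{gregarious} equivalences in
double categories~\cite{campbell}, and our completion is modelled on
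Rezk's~\cite{rezk}. The idea that trivial fibrations determine the equivalences
between higher structures is due to Makkai~\cite{makkai}; see also~\cite{anst}.

\subsection*{Notation}

We follow~\cite{markakis} for signatures, terms and computads. A signature over
a direct category $\clI$ is \emph{finitary} when the dimensions of the sorts are
natural numbers, and the representables $\bbD^i$ and the arities $B_f$ are finite
presheaves. We write $\clS$ for the $\infty$-category of spaces and $\clP$ for
that of presheaves of spaces on $\clI$. A presheaf is \emph{discrete} when it
takes values in sets, and a map of spaces is \emph{surjective} when it is so on
components. We use the following results.
\begin{itemize}
  \item[(K)] A map of simplicial spaces is a \emph{Kan fibration} when its
    relative horn maps are surjective. Geometric realisation preserves pullbacks
    along Kan fibrations, and it inverts maps whose relative matching maps are
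    surjective~\cite[Section~A.5]{sag}, \cite{mazel-gee}.
  \item[(R)] Let $\bbJ$ be the nerve of the free isomorphism. For a Segal space
    $W$, the map $\Map(\bbJ,W)\to W_1$ is the inclusion of the components of the
    invertible arrows~\cite[Theorem~6.2]{rezk}.
  \item[(F)] Segal spaces are equivalent to essentially surjective functors from
    a space to an $\infty$-category~\cite{ayala-francis}. In particular, a wedge
    of copies of $\bbJ$ freely generates the contractible groupoid on its
    vertices as a Segal space.
\end{itemize}

\section{Algebras in spaces}\label{sec:spaces}

In this section and the next, $\Sigma$ is a finitary signature. A
$\Sigma$-algebra is a discrete presheaf $X$ with a function
$f^X:\Hom(B_f,X)\to X_i$ for every function symbol $f$ of sort $i$, whose
boundary is prescribed by the boundary terms of
$f$~\cite[Section~4]{markakis}. We now repeat this definition in spaces.

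Let $\Sigma^n$ be the signature that keeps only the function symbols of dimension
less than $n$. We define by recursion a presentable $\infty$-category $\clA_n$
with a conservative functor $U:\clA_n\to\clP$ preserving limits and filtered
colimits. Its left adjoint is denoted by $F$, and its discrete objects are the
$\Sigma^n$-algebras. Proposition~\ref{prop:discrete} below is proved for $\clA_n$
simultaneously.

Let $\clA_0=\clP$. Let $f$ be a function symbol whose sort $i$ has dimension $n$.
By the proposition, the free object $FB_f$ of $\clA_n$ is the algebra of terms.
The boundary terms of $f$ therefore give a map $\partial\bbD^i\to UFB_f$, and
hence a natural transformation
\[
  \partial_f:\Map(B_f,Y)\to\Map(\partial\bbD^i,Y).
\]
An object of $\clA_{n+1}$ is an object $Y$ of $\clA_n$ with a lift $f^Y$ of
$\partial_f$ to $Y_i$ for every such $f$. Formally, $\clA_{n+1}$ is the pullback
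of
\[
  \clA_n\longrightarrow\prod\nolimits_f\Fun(\Lambda^2_2,\clS)
  \longleftarrow\prod\nolimits_f\Fun(\Delta^2,\clS).
\]
Finite presheaves are compact in $\clP$, so these functors preserve limits and
filtered colimits, and the pullback is presentable. A morphism of $\clA_{n+1}$ is
a morphism $g:X\to Y$ of $\clA_n$ together with a path
\begin{equation}\label{eq:path}
  g(f^X\sigma)\simeq f^Y(g\sigma)\qquad\text{over }\partial_f(g\sigma),
\end{equation}
for every $f$ and continuously in $\sigma\in\Map(B_f,X)$. We let
$\clA=\lim_n\clA_n$. Its discrete objects form the category $\Alg_\Sigma$.

\begin{proposition}\label{prop:discrete}
  The inclusion $\Alg_\Sigma\subseteq\clA$ preserves filtered colimits, free
  algebras on presheaves, and pushouts along boundary inclusions. Pushouts of
  boundary inclusions are injective.
\end{proposition}

\begin{proof}
  Filtered colimits are computed in $\clP$ on both sides. We prove the other
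  claims for $\clA_n$ by induction. They hold for $n=0$, because pushouts of sets
  along injections are homotopy pushouts.

  Suppose that they hold for $n$. Let $X_0$ be a $\Sigma^n$-algebra in which the
  operations of dimension $n$ have been defined on some set $O$ of pairs
  $(f,\sigma)$. Given $X_m$, form the $\Sigma^n$-algebra $X_{m+1}$ by attaching a
  cell along $\partial_f\sigma$ for each pair $(f,\sigma:B_f\to X_m)$ that has no
  value yet, and let that cell be its value. The maps $X_m\to X_{m+1}$ are
  injective and the arities are finite, so the union $X_\infty$ is a
  $\Sigma^{n+1}$-algebra.

  Let $Y\in\clA_{n+1}$. To extend a morphism from $X_m$ to $X_{m+1}$ is to choose
  an image for each new cell, and the space of such an image together with a
  path~\eqref{eq:path} is contractible. Hence $\Map(X_\infty,Y)$ is the space of
  morphisms $X_0\to Y$ in $\clA_n$ equipped with a path~\eqref{eq:path} for each
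  pair in $O$. If $X_0$ is free on a presheaf and $O$ is empty, this says that
  $X_\infty$ is free in $\clA_{n+1}$. If $X_0$ is the pushout, in
  $\Sigma^n$-algebras, of a $\Sigma^{n+1}$-algebra $X$ along a boundary
  inclusion, and $O$ consists of the pairs in $X$, it says that $X_\infty$ is the
  pushout in $\clA_{n+1}$. This completes the induction.

  Finally, let $X^{(n)}$ be the free algebra or the pushout formed in $\clA_n$.
  The map $X^{(n)}\to X^{(n+1)}$ is injective, and bijective below dimension $n$.
  The union $X'$ is therefore a $\Sigma$-algebra, and
  \[
    \Map_\clA(X',Y)\simeq\lim_n\lim_{m\ge n}\Map_{\clA_n}(X^{(m)},Y)
    \simeq\lim_n\Map_{\clA_n}(X^{(n)},Y)
  \]
  is the required universal property.
\end{proof}

The following notions make sense in any presentable $\infty$-category $\clC$ with
an adjunction $F\dashv U$ to $\clP$ such that $U$ preserves filtered colimits. A
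morphism $X\to Y$ is a \emph{trivial fibration} when all the maps
\[
  X_i\to Y_i\times_{\Map(\partial\bbD^i,Y)}\Map(\partial\bbD^i,X)
\]
are surjective. A \emph{relative cell complex} is a transfinite composite of
pushouts of the maps $F\partial\bbD^i\to F\bbD^i$. Relative cell complexes lift
against trivial fibrations. By the small object argument, every morphism is a
relative cell complex followed by a trivial fibration. In $\clA$, a relative cell
complex with discrete source has discrete target by
Proposition~\ref{prop:discrete}.

We say that a set of finite presheaves \emph{detects colimits} in $\clC$ when
every cocone sent to a colimit by $\Map(A,U-)$, for all $A$ in the set, is itself
a colimit.

\begin{lemma}\label{lem:detect}
  A set of finite presheaves containing the representables and the arities
  detects colimits in $\clA$.
\end{lemma}

\begin{proof}
  Consider such a cocone $(X_a\to X)$. It is a colimit in $\clA_0$. By
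  \eqref{eq:path}, each fibre of $\Map_{\clA_{n+1}}(X,Y)\to\Map_{\clA_n}(X,Y)$ is
  a product of spaces of sections over the spaces $\Map(B_f,X)$. Sections over a
  colimit form the limit of the spaces of sections, so the cocone is a colimit in
  every $\clA_n$, and hence in $\clA$.
\end{proof}

\begin{lemma}\label{lem:reduction}
  Suppose that a set of finite presheaves $A$ detects colimits in $\clC$. Then
  the objects $FA$ are dense in $\clC$. Moreover, a colimit-preserving functor
  $\Phi$ out of $\clC$ inverts all trivial fibrations, provided that it inverts
  those from a cell complex to some $FA$.
\end{lemma}

\begin{proof}
  By the Yoneda lemma, the canonical cocone of all morphisms $FA\to Y$ is sent to
  a colimit by each $\Map(FA',-)$, so it is a colimit. The same holds for its
  pullback along any morphism $X\to Y$, since colimits of spaces are universal.
  Every trivial fibration is therefore a colimit of trivial fibrations of the form
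  $X\to FA$.

  Given one of those, build a simplicial object $C_\bullet$ over $X$ by factoring
  the map from each latching object to the matching object as a relative cell
  complex followed by a trivial fibration. Then each $C_m$ is a cell complex and
  each $C_m\to X$ is a trivial fibration. The functors $\Map(FA',-)$ send trivial
  fibrations to surjections, so $X=\colim C_\bullet$ by (K). Since every
  $\Phi C_m\to\Phi FA$ is invertible, so is $\Phi X\to\Phi FA$.
\end{proof}

\section{The homotopy theory of a signature}\label{sec:model}

Call $Y\in\clA$ \emph{local} when $\Map(-,Y)$ inverts all trivial fibrations. The
trivial fibrations form an accessible subcategory of the arrow $\infty$-category
that is closed under filtered colimits, since the surjections of spaces do. They
are hence generated under colimits by a set, and the local algebras form an
accessible localisation $\clA^\loc$ of $\clA$.

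\begin{theorem}\label{thm:model}
  Let $L:\clA\to\clL$ be an accessible localisation that inverts the trivial
  fibrations. There is a left proper combinatorial model structure on
  $\Alg_\Sigma$ whose cofibrations are generated by the boundary inclusions, and
  whose class $W$ of weak equivalences consists of the morphisms inverted by $L$.
  The functor $L$ induces an equivalence
  \[
    \Alg_\Sigma[W^{-1}]\simeq\clL.
  \]
  An algebra $X$ is fibrant exactly when $X\to LX$ is a trivial fibration.
\end{theorem}

\begin{proof}
  The category $\Alg_\Sigma$ is locally presentable~\cite[Appendix~B]{markakis}.
  By Smith's theorem in the form of~\cite[Section~A.2.6]{htt}, a left proper
  combinatorial model structure exists if the following hold: $W$ contains the
  isomorphisms, satisfies two-out-of-three, is closed under filtered colimits and
  is generated under them by a set; $W$ is stable under pushout along pushouts of
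  generating cofibrations; and $W$ contains the trivial fibrations. The first
  condition holds because $L$ preserves filtered colimits of discrete algebras,
  the second by Proposition~\ref{prop:discrete}, and the third by assumption.

  Finite colimits in $\Alg_\Sigma[W^{-1}]$ are computed by the initial algebra
  and by pushouts of cell complexes along relative cell
  complexes~\cite[Section~7.5]{cisinski}. The induced functor to $\clL$ thus
  preserves finite colimits, and it is conservative by definition. Factoring in
  $\clA$ shows that every morphism $LX\to Y$ of $\clL$ is equivalent under $LX$ to
  the image of a morphism $X\to X'$ of $\Alg_\Sigma$.

  These three properties imply that the functor is an
  equivalence~\cite[Section~7.6]{cisinski}; we recall the argument. Taking $X$
  initial gives essential surjectivity. A lifting problem of
  $\partial\Delta^n\to\Delta^n$ against $\Map(X,Y)\to\Map(LX,LY)$ is a retraction
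  of the image of
  \[
    Y\to Y'=Y\amalg_{\partial\Delta^n\otimes X}X.
  \]
  Realise this retraction by a morphism $Y'\to Y''$. The composite $Y\to Y''$ is
  invertible by conservativity, which solves the lifting problem.

  Suppose that $X\to LX$ is a trivial fibration. Given a trivial cofibration
  $A\to B$ and a morphism $A\to X$, the composite $A\to LX$ extends to $B$, and
  the extension lifts to $X$ under $A$. So $X$ is fibrant. Conversely, factor
  $X\to LX$ as a relative cell complex $X\to X'$ followed by a trivial fibration.
  The first map is a trivial cofibration, so it has a retraction when $X$ is
  fibrant. The two resulting maps $X'\to LX$ agree under $X$, because $LX$ lies in
  $\clL$. Hence $X\to LX$ is a retract of a trivial fibration.
\end{proof}

We call the model structure for $\clL=\clA^\loc$ \emph{canonical}. The others are
its left Bousfield localisations. In each of them, the cofibrant objects are the
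algebras free on a computad~\cite[Section~5]{markakis}.

\section{Multiple Segal spaces}\label{sec:segal}

Fix a set $N\subseteq\bbN$ of \emph{directions}. The case of interest is
$N=\bbN$, but we will argue by induction over finite sets. From now on, the sorts
are the finite subsets $I\subseteq N$, with two face maps $I\setminus\{k\}\to I$
for each $k\in I$, commuting for different $k$. Discrete presheaves on this
category are the semi-multiple sets of~\cite[Section~6]{markakis}. We call them
\emph{graphs} for short.

\paragraph{Grids}
A \emph{grid} is a finitely supported function $G:N\to\bbN$. Grids form a
category $\Theta$, whose morphisms are families of monotone maps
$[G(k)]\to[G'(k)]$. We identify a grid with the presheaf on $\Theta$ that it
represents, and the cube $\bbD^I$ with the characteristic function of $I$. Every
graph gives a presheaf on $\Theta$ by gluing cubes, for which we use the same
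letter. The graph $\Pos G$ of positions of $G$ then becomes the union of the unit
cubes of $G$.

A \emph{multiple Segal space} is a presheaf of spaces on $\Theta$ that is local
for the inclusions $\Pos G\subseteq G$, or equivalently that is a Segal space in
each direction. We denote their $\infty$-category by $\clT$, and call the maps
inverted by the reflection onto $\clT$ \emph{Segal equivalences}. The discrete
objects of $\clT$ are the strict multiple categories. Restriction to cubes is a
functor $U:\clT\to\clP$, and the graphs $\Pos G$ detect colimits in $\clT$. The
left adjoint $T$ of $U$ sends a graph to the free strict multiple category on it,
as one sees by forming paths in one direction at a time (see
also~\cite{chu-haugseng}). In particular, $T\Pos G=G$.

\paragraph{The box product}
An element of a discrete presheaf on $\Theta$ is \emph{constant} in direction $k$
when it is a degeneracy of an element over a grid with $G(k)=0$. Let
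$A\otimes K\subseteq A\times K$ consist of the pairs $(a,c)$ such that, in every
direction, $a$ or $c$ is constant. Equivalently, $(A\otimes K)(G)$ is the colimit
of the sets $A(G|_S)\times K(G|_{S'})$ over disjoint subsets $S,S'$ of the
support of $G$. This product is associative and symmetric, it preserves colimits
in each variable, and pushout-products of monomorphisms are monomorphisms. If $A$
and $K$ are graphs, then $A\otimes K$ is the graph with a cell $a\otimes c$ of
sort $I\cup J$ for all cells $a$ and $c$ of disjoint sorts $I$ and $J$.

For $Z\in\clT$, let $Z^K(G)=\Map(G\otimes K,Z)$. Induction on skeleta gives
$\Map(A,Z^K)\simeq\Map(A\otimes K,Z)$ for discrete $A$. The presheaf $Z^K$ is
again a multiple Segal space. Indeed, it suffices to check this for representable
$K$, and then $\Pos G\otimes K\to G\otimes K$ is a product, over the directions,
of pushouts of spine inclusions.

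A discrete presheaf is \emph{cubical} when it is generated by its elements over
cubes. Cubical presheaves are closed under $\otimes$. By the Eilenberg--Zilber
lemma, a monomorphism between them is obtained by attaching cubes along their
boundaries.

\paragraph{Completeness}
Consider the presheaf sending a grid to the set of labellings of its vertices by
$\{0,\dots,m\}$. Let $E[m]$ be its largest cubical subpresheaf, and let $E=E[1]$.
A map $E\to Z$ consists of two objects and a filler for every cube whose vertices
are labelled by them. The filler is an identity in each direction in which the
labelling is constant. There are thus arrows back and forth in all directions,
and squares exhibiting them as companions and conjoints of each other.

\begin{definition}\label{def:complete}
  A multiple Segal space $Z$ is \emph{complete} when the map $Z\to Z^E$ induced
  by $E\to\bbD^\emptyset$ is an equivalence. We write $L:\clT\to\clT^\cpl$ for the
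  reflection onto the complete objects.
\end{definition}

Every grid $G$ is complete. Indeed, a map into $G$ is determined by its values on
vertices, and two vertices of $G$ joined by arrows both ways are equal. The
following theorem is proved in Appendix~\ref{sec:completion}.

\begin{theorem}\label{thm:completion}
  A multiple Segal space $Z$ is complete exactly when $\Map(-,Z)$ inverts all
  trivial fibrations. For every $Z$, the map $Z\to LZ$ is a trivial fibration.
\end{theorem}

We need two more properties of complete objects. The first allows us to remove a
direction. Let $k\in N$ and $N'=N\setminus\{k\}$, and write $Z^k$ for the
restriction of $Z^{\bbD^{\{k\}}}$ to the directions in $N'$. Its cells of sort
$I$ are the cells of $Z$ of sort $I\cup\{k\}$.

\begin{lemma}\label{lem:arrows}
  Let $Z$ be complete, and let $G\to Z\times Z$ be a map from a grid with
  directions in $N'$. Then $G\times_{Z\times Z}Z^k$ is complete for the set of
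  directions $N'$.
\end{lemma}

\begin{proof}
  Let $E'\subseteq E$ be the part that is constant in direction $k$. For a grid
  $H$ with directions in $N'$, let $A=H\times\bbD^{\{k\}}$ and
  $A_0=H\times\partial\bbD^{\{k\}}$. Then $A\otimes E$ is the union of
  $A_0\otimes E$ and $A\otimes E'$, with intersection $A_0\otimes E'$. Mapping
  into $Z$ and using its completeness gives
  \[
    Z^k\simeq(Z\times Z)\times_{(Z\times Z)^{E'}}(Z^k)^{E'}.
  \]
  The claim follows by pulling back to $G\simeq G^{E'}$.
\end{proof}

The second property produces maps out of $E$ from invertible cells, with no
condition on identities. Let $\bbJ^J$ be the product of one copy of $\bbJ$ in
each direction of $J$. For a graph $K$, let $K^\sharp$ be obtained by replacing
each cell $\bbD^J$ by $\bbJ^J$. The map $\bbD^I\otimes K\to\bbD^I\otimes K^\sharp$
is a colimit of maps $\bbD^S\times\bbD^J\to\bbD^S\times\bbJ^J$, one for each cell
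$a\otimes c$. These are epimorphisms in $\clT$ by (R). Hence
$Z^{K^\sharp}\to Z^K$ is a monomorphism, and a map $\bbD^I\otimes K\to Z$ lies in
its image exactly when each cell $a\otimes c$ extends to $\bbD^S\times\bbJ^J$.

For finite $N$, let $Q$ be the graph obtained by gluing two copies of $\bbD^N$
along all the faces that do not contain the initial vertex. We call the two
initial vertices $0$ and $1$.

\begin{lemma}\label{lem:twin}
  If $N$ is finite and $Z$ is complete, then the maps $Z^{Q^\sharp}\to Z$ given
  by evaluation at $0$ and at $1$ are homotopic.
\end{lemma}

\begin{proof}
  Let $V(G)$ be the set of pairs $(\varepsilon,\lambda)$, where
  $\varepsilon:G\to\bbJ^N$ and $\lambda$ labels by $0$ or $1$ those vertices of
  $G$ that $\varepsilon$ sends to the initial vertex. For $S\subseteq N$, let
  $V_S\subseteq V$ consist of the pairs in which $\lambda$ does not depend on the
  coordinates in $S$. Then $V_N=Q^\sharp$ and $V_\emptyset=V$.

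  We claim that $V_{S\cup\{k\}}\subseteq V_S$ is a Segal equivalence for
  $k\notin S$. Fix the grid and the components of $\varepsilon$ in the directions
  other than $k$, and let $\Lambda$ be the set of labellings of one slice allowed
  in $V_S$. In direction $k$, the presheaf $V_S$ is then the nerve of the
  contractible groupoid on $\Lambda\amalg\{*\}$, where $*$ stands for the
  non-initial vertex of $\bbJ$. The presheaf $V_{S\cup\{k\}}$ is the wedge of the
  copies of $\bbJ$ joining the elements of $\Lambda$ to $*$. The claim follows
  from (F).

  Hence $Z^{Q^\sharp}\simeq Z^V$. Taking $\varepsilon$ constant at the initial
  vertex gives a map $E\to V$ with vertices $0$ and $1$. The two evaluations thus
  factor through the evaluations $Z^E\to Z$, and both of these are inverse to the
  equivalence $Z\to Z^E$.
\end{proof}

\section{Weak multiple categories}\label{sec:multiple}

Let $\Sigma$ be the signature $\Sigma_{\mcat}$ of~\cite[Section~6]{markakis},
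restricted to the directions in $N$. For each non-empty sort $I$, it has a
function symbol $\coh_{G,t}$ of arity $\Pos G$ for every grid $G$ supported in
$I$ and every compatible family $t=(t_i^\alpha)_{i\in I,\,\alpha\in\{0,1\}}$ of
boundary terms. Each $t_i^\alpha$ is required to come from a term over the
corresponding face of $G$ that is classified by an epimorphism. Equivalently, its
support is that entire face~\cite[Appendix~A]{markakis}. The algebras for
$\Sigma$ are the \emph{weak multiple categories}. We abbreviate $F\Pos G$ to
$FG$. By Lemma~\ref{lem:detect}, the graphs $\Pos G$ detect colimits in $\clA$.

\begin{lemma}\label{lem:values}
  Every strict multiple category is a $\Sigma$-algebra in which $\coh_{G,t}$ is
  the composition of $G$. The resulting morphism $\val:FG\to G$ is a trivial
  fibration.
\end{lemma}

\begin{proof}
  A cell $\bbD^I\to G$ spans a subgrid of $G$, which we call its box. We show by
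  induction on dimension that the interpretation is well defined, and that the
  support of a term over $\Pos G$ is the box of its value. The boundary terms of
  $\coh_{G,t}$ have full support, so their values span the faces of $G$. Hence
  composition satisfies the boundary condition. The support of a variable is its
  box. The support of $\coh_{G,t}[\sigma]$ is the union of the boxes of the terms
  $\sigma(a)$, which is the box of their composite.

  The map $\val$ is bijective on objects. Consider a boundary in $FG$ lying over
  a cell of positive dimension with box $G'$. Each of its terms has the
  corresponding face of $G'$ as its support, so it comes from a unique term of
  full support over that face~\cite[Appendix~A]{markakis}. These terms define a
  symbol $\coh_{G',t}$, which provides a filler.
\end{proof}

This interpretation extends to a functor $\pi^*:\clT\to\clA$ over $\clP$. Indeed,
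suppose that a functor to $\clA_n$ has been defined, and let $f=\coh_{G,t}$ have
sort $I$ of dimension $n$. By the Yoneda lemma, the natural map
$\partial_f:Z(G)\to\Map(\partial\bbD^I,Z)$ is determined by its value at the
identity of $G$. That value is the boundary of the cell $\bbD^I\to G$ spanning
$G$, and restriction along this cell lifts $\partial_f$. The functor $\pi^*$
preserves limits and filtered colimits, so it has a left adjoint $\pi_!$, and
$\pi_!F\simeq T$. We omit $\pi^*$ on strict multiple categories.

\paragraph{Prisms}
Let $t$ be a term of sort $I$ over a graph $A$, and let $c$ be a cell of a graph
$K$ whose sort $J$ is disjoint from $I$. We define a term $t\otimes c$ over
$A\otimes K$ by recursion on $|I|+|J|$ and on $t$:
\begin{align*}
  \var(a)\otimes c&=\var(a\otimes c) & f[\sigma]\otimes c&=f^J[\sigma\otimes c].
\end{align*}
Here $\sigma\otimes c$ sends $a\otimes\delta$ to $\sigma(a)\otimes\delta^*c$. For
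$f=\coh_{G,t}$, the symbol $f^J$ has the grid $G\times\bbD^J$. Its boundary terms
in a direction $i\in I$ are $t_i^\alpha\otimes\id_J$, and those in a direction
$j\in J$ are given by $f^{J\setminus\{j\}}$ applied to the two face inclusions.
The same induction shows that $t\otimes c$ is natural in $K$, commutes with faces
and with substitution, and has value $\val(t)\otimes c$. The last property shows
that the boundary terms of $f^J$ have full support.

Every morphism $\alpha:FA\to FA'$ thus gives a morphism
$\alpha\otimes K:F(A\otimes K)\to F(A'\otimes K)$, functorially in $\alpha$ and
$K$. For a discrete algebra $X$, the graph $X^K$ with
$(X^K)_I=\Hom(\bbD^I\otimes K,X)$ is therefore an algebra, and
$\Hom(FA,X^K)=\Hom(F(A\otimes K),X)$.

A morphism $\phi:X\to\pi^*Z$ induces maps
\[
  \Hom(FG,X^K)=\Hom(F(\Pos G\otimes K),X)\to\Map(T(\Pos G\otimes K),Z)
  \simeq Z^K(G).
\]
They are natural in $FG$, because the objects $T(\Pos G\otimes K)$ are discrete
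and $\pi_!(\alpha\otimes K)=\pi_!(\alpha)\otimes K$. By density, they define a
morphism
\[
  \phi^K:X^K\to\pi^*(Z^K),
\]
naturally in $K$. For the identity of a strict multiple category, it is an
isomorphism.

\begin{proposition}\label{prop:key}
  Let $N$ be finite, let $p:C\to FG$ be a trivial fibration from a cell complex,
  and let $s$ be a section of $p$. If $Z$ is complete, then every morphism
  $\phi:C\to\pi^*Z$ is homotopic to $\phi sp$.
\end{proposition}

\begin{proof}
  We argue by induction on the size of $N$. Let $q:C\to G$ be the composite of
  $p$ and $\val$, which is a trivial fibration. Call a cell $c$ of $C$ \emph{flat}
  in a direction $k$ of its sort when $qc$ is an identity in direction $k$.

  \emph{Step 1.} Let $x,x'$ be cells of sort $I$ with $qx=qx'$, and let
  $k\in N\setminus I$. We claim that there are cells of sort $I\cup\{k\}$ from $x$
  to $x'$ that are flat in direction $k$, and that any two of them, $c$ and $c'$,
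  have homotopic images in the fibre of $Z_{I\cup\{k\}}\to Z_I\times Z_I$ over
  $(\phi x,\phi x')$.

  Restrict to the directions in $N'=N\setminus\{k\}$, and write $C^k$ for the
  restriction of $C^{\bbD^{\{k\}}}$. Since $q$ is a trivial fibration, so is
  \[
    C^k\to(C\times C)\times_{G\times G}G^k.
  \]
  The cells $x$, $x'$ and the identity on $qx$ define a morphism from $F\bbD^I$
  to the target. Let $X\to F\bbD^I$ be the pullback. The cells of $X$ over the
  generator are exactly the flat cells from $x$ to $x'$, so such cells exist.

  Choose a trivial fibration $C_1\to X$ from a cell complex, and lifts $c_1,c_1'$
  of $c,c'$. Let $p_1:C_1\to F\bbD^I$ be the composite and $s_1$ a section of it.
  The morphism $\phi^{\bbD^{\{k\}}}$ induces a morphism
  \[
    \phi_1:C_1\to\pi^*Z_1,\qquad Z_1=\bbD^I\times_{Z\times Z}Z^k,
  \]
  and $Z_1$ is complete by Lemma~\ref{lem:arrows}. By the inductive hypothesis,
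  \[
    \phi_1(c_1)\simeq\phi_1s_1p_1(c_1)=\phi_1s_1p_1(c_1')\simeq\phi_1(c_1').
  \]
  Since $\bbD^I$ is discrete, this path stays in the fibre over its top cell,
  which proves the claim.

  \emph{Step 2.} Let $c$ be a cell from $x$ to $x'$ that is flat in direction $k$.
  By Step~1, there is a cell $c'$ from $x'$ to $x$ with $qc'=qc$. The prisms on
  the binary and the nullary composition in direction $k$ give a composite of $c$
  and $c'$, and an identity on $x$. Both are flat cells from $x$ to $x$, and
  $\phi$ sends them to the corresponding composite and identity in $Z$. By Step~1,
  these are homotopic relative to their endpoints. The same holds with $c$ and
  $c'$ exchanged, so $\phi c$ is invertible in direction $k$ with inverse
  $\phi c'$.

  \emph{Step 3.} Let $c$ be a cell of sort $I\amalg J$ that is flat in all the
  directions of $J$. We claim that $\phi c$ extends to $\bbD^I\times\bbJ^J$. We
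  add the directions of $J$ one at a time, for all such cells simultaneously.
  Suppose that the extension is known for $J'\subseteq J$, let
  $k\in J\setminus J'$, and let $A$ be the cube in the remaining directions of
  $c$. By (R), the Segal space
  \[
    \Map(A\times\bbJ^{J'}\times\Delta^\bullet,Z)\subseteq
    \Map(A\times\bbD^{J'}\times\Delta^\bullet,Z)
  \]
  is levelwise a union of components of the one on the right, where
  $\Delta^\bullet$ lies in direction $k$. It contains $\phi c$, and also the
  inverse $\phi c'$ of Step~2, because $c'$ is flat in the same directions as $c$.
  So $\phi c$ is invertible in it, and (R) gives the extension in direction $k$.

  \emph{Step 4.} The inclusion $\{0,1\}\subseteq Q$ is a monomorphism of graphs
  and $q$ is a trivial fibration. Hence
  \[
    C^Q\times_{G^Q}G\to C\times_GC
  \]
  is a trivial fibration, where $G\to G^Q$ is induced by the map of presheaves
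  $Q\to\bbD^\emptyset$ on $\Theta$. Lifting $(\id,sp)$ along it gives a morphism
  $H:C\to C^Q$. For every cell $x$ of $C$, the map $Hx:\bbD^I\otimes Q\to C$ sends
  each cell $a\otimes c$ to a cell that is flat in all the directions of $c$. By
  Step~3, the morphism $\phi^QH$ factors through the subobject
  $\pi^*(Z^{Q^\sharp})$ of $\pi^*(Z^Q)$. Its evaluations at $0$ and $1$ are $\phi$
  and $\phi sp$, so these are homotopic by Lemma~\ref{lem:twin}.
\end{proof}

\begin{corollary}\label{cor:inverts}
  For every $N\subseteq\bbN$, the functor $L\pi_!:\clA\to\clT^\cpl$ inverts the
  trivial fibrations.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:completion}, it suffices to
  show that $\pi_!C\to G$ is a trivial fibration whenever $p:C\to FG$ is a trivial
  fibration from a cell complex. Suppose first that $N$ is finite.
  Proposition~\ref{prop:key} for $Z=L\pi_!C$ shows that $L\pi_!(s)$ is inverse to
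  $L\pi_!(p)$. As $G$ is complete, $\pi_!C\to G$ is the completion, which is a
  trivial fibration by Theorem~\ref{thm:completion}.

  In general, let $r$ denote restriction to a finite set of directions $N'$
  containing the support of $G$. On $\clT$, the functor $r$ preserves colimits.
  Indeed, its right adjoint sends $Z$ to the multiple Segal space whose value at a
  grid $H$ is a product of copies of $Z(H|_{N'})$, one for each vertex of
  $H|_{N\setminus N'}$. Thus, both in $\clT$ and in $\Alg_\Sigma$, restriction
  preserves the attachment of a cell whose sort is contained in $N'$, and sends
  the attachment of any other cell to an equivalence. By induction on cells, $rC$
  is a cell complex and $\pi_!rC\simeq r\pi_!C$. So $r\pi_!C\to G$ is a trivial
  fibration. Every sort is contained in some $N'$, which concludes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
  The canonical model category of weak multiple categories presents the
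  $\infty$-category of complete multiple Segal spaces: the functor $L\pi_!$
  induces an equivalence
  \[
    \Alg_\Sigma[W^{-1}]\simeq\clT^\cpl.
  \]
  A weak multiple category $X$ is fibrant exactly when the unit
  $X\to\pi^*L\pi_!X$ is a trivial fibration.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:model}, it suffices to show that $\pi^*$ restricts to an
  equivalence $\clT^\cpl\simeq\clA^\loc$. It sends complete objects to local ones
  by Corollary~\ref{cor:inverts}.

  Every $Z\in\clT$ is the colimit, already as a presheaf, of the grids over it. By
  Lemma~\ref{lem:detect},
  \begin{equation}\label{eq:colimit}
    \pi^*Z\simeq\colim_{G\to Z}\pi^*G.
  \end{equation}
  The counit $L\pi_!\pi^*G\to G$ is invertible, because it is a retraction of the
  image under $L\pi_!$ of the trivial fibration $FG\to\pi^*G$. By
  \eqref{eq:colimit}, the counit is invertible at every complete $Z$, so $\pi^*$
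  is fully faithful on $\clT^\cpl$.

  Let now $Y$ be a local algebra, and let $Z(G)=\Map(\pi^*G,Y)$. By
  Lemma~\ref{lem:values},
  \[
    Z(G)\simeq\Map(FG,Y)\simeq\Map(\Pos G,UY),
  \]
  so $Z$ is a multiple Segal space with $UZ\simeq UY$. By \eqref{eq:colimit}, we
  have $\Map(Z',Z)\simeq\Map(\pi^*Z',Y)$ naturally in $Z'\in\clT$. As $\pi^*$
  preserves trivial fibrations, $Z$ is complete by Theorem~\ref{thm:completion}.
  The identity of $Z$ corresponds to a morphism $\pi^*Z\to Y$ that is invertible
  on underlying presheaves, and hence invertible.
\end{proof}

Factoring the map from the initial algebra to $\pi^*Z$ shows that every complete
$Z$ receives a trivial fibration from a computad, which is then fibrant. Moreover,
as in any model category, two fibrant objects are weakly equivalent exactly when
they are joined by a span of trivial fibrations. Theorem~\ref{thm:main} therefore
classifies the fibrant weak multiple categories up to equivalence in the sense of
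Makkai. The fibrancy condition cannot be dropped from the statement about the
unit.

\begin{proposition}\label{prop:not-fibrant}
  If $N$ has at least two elements, there is a finite computad that is not
  fibrant.
\end{proposition}

\begin{proof}
  Let $I$ have two elements and let $b:\partial\bbD^I\to F\partial\bbD^I$ be the
  inclusion. Let $b'$ be obtained from $b$ by replacing one edge with its unary
  composite, and let $C$ be obtained from $F\partial\bbD^I$ by attaching a square
  along $b'$. The boundaries $b$ and $b'$ have the same value in
  $T\partial\bbD^I$, so $b$ has a filler in $\pi^*L\pi_!C$.

  On the other hand, $b$ has no filler in $C$. The only generating square has
  boundary $b'$. If a term $\coh_{G,t}[\sigma]$ has boundary $b$, then all the
  $t_i^\alpha$ are variables of full support. Then $G=\bbD^I$, and $\sigma$ picks
  out a smaller term with boundary $b$. By induction, no such term exists.
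\end{proof}

\section{Higher categories}\label{sec:examples}

We now take $N=\bbN$ and show that completeness discards none of the familiar
homotopy theories. For $M\subseteq\bbN$, let $\clT_M$ be the $\infty$-category of
\emph{all} multiple Segal spaces with directions in $M$. It is the accessible
localisation of $\clT$ consisting of the objects that are constant in the
directions outside $M$.

\begin{proposition}\label{prop:constant}
  If $M$ has infinite complement, then every object of $\clT_M$ is complete as an
  object of $\clT$.
\end{proposition}

\begin{proof}
  Let $Z\in\clT_M$ and let $G$ be a grid. Choose finite sets
  $N_1\subseteq N_2\subseteq\cdots$ with union $\bbN$, such that each
  $N_{m+1}\setminus N_m$ contains a direction $k$ outside $M$ with $G(k)=0$. Let
  $E_m\subseteq E$ be the part that is constant in the directions outside $N_m$.
  Multiplication of labels gives a map $E_m\times\bbD^{\{k\}}\to E_{m+1}$. It is a
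  homotopy, fixing $0$, from the map constant at $0$ to the inclusion. Since $Z$
  is constant in direction $k$, the transition maps between the fibres of the maps
  \[
    \Map(G\otimes E_m,Z)\to\Map(G\otimes\{0\},Z)
  \]
  are null. The limit of those fibres is contractible, so $Z^E\to Z$ is an
  equivalence.
\end{proof}

\begin{corollary}\label{cor:examples}
  Let $M\subseteq\bbN$ have infinite complement. Every accessible localisation of
  $\clT_M$ is presented by a left Bousfield localisation of the canonical model
  category of weak multiple categories.
\end{corollary}

\begin{proof}
  By Proposition~\ref{prop:constant} and Theorem~\ref{thm:main}, it is an
  accessible localisation of $\clA^\loc$. Apply Theorem~\ref{thm:model}.
\end{proof}

\paragraph{Spaces}
For $M=\emptyset$, we obtain a model structure on weak multiple categories that
presents all homotopy types, and whose cofibrant objects are the computads.

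\paragraph{Iterated Segal spaces}
When $M$ has $n$ elements, $\clT_M$ is the $\infty$-category of $n$-uple Segal
spaces. For $n=2$, these are the double $\infty$-categories. Complete $n$-fold
Segal spaces form an accessible localisation of it~\cite{barwick,haugseng}, so
weak multiple categories also model $(\infty,n)$-categories for every $n$.

\paragraph{Multiple Segal spaces}
When $M$ is the set of even numbers, $\clT_M$ is equivalent to $\clT$ itself.
Hence weak multiple categories also model all multiple Segal spaces, with no
completeness condition, the odd directions serving to record homotopies.

\appendix

\section{Completion of multiple Segal spaces}\label{sec:completion}

We prove Theorem~\ref{thm:completion}. The main ingredient is that cells of a
multiple Segal space can be transported along maps out of $E$.

\begin{lemma}\label{lem:collar}
  Let $A\subseteq A'$ be cubical presheaves and $Z\in\clT$. Every map
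  $(A\otimes E)\cup(A'\otimes\{0\})\to Z$ extends to $A'\otimes E$.
\end{lemma}

\begin{proof}
  By induction on cells, we may assume that the inclusion is
  $\partial\bbD^I\subseteq\bbD^I$. Let
  $P=(\partial\bbD^I\otimes E)\cup(\bbD^I\times\{0\})$, and let $E'\subseteq E$ be
  the part that is constant in the directions of $I$. Then $\bbD^I\otimes E$ is
  obtained from $P$ by attaching $\bbD^I\times E'$ along
  $(\partial\bbD^I\times E')\cup(\bbD^I\times\{0\})$.

  Let $K$ be the grid of length $3$ in each direction of $I$, and $\partial K$
  the union of its outer faces. Let $a:\bbD^I\to K$ span $K$, and let
  $\rho:K\to\bbD^I$ be the retraction that collapses the first and the last
  interval in each direction. The inclusion
  \[
    \Lambda=\bigl((\Pos K\cup\partial K)\times E'\bigr)\cup(K\times\{0\})
    \subseteq K\times E'
  \]
  is a Segal equivalence, since both sides receive one from $\Pos K\times E'$.

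  Define a map $\Lambda\to P$ as follows. Its first component is $\rho$. Its
  second component gives a vertex $(v,e)$ the label $e$ if $v$ lies in
  $\partial K$, and the label $0$ otherwise. We check that this lands in $P$. Over
  the central cube of $K$, and on $K\times\{0\}$, it lands in
  $\bbD^I\times\{0\}$. Over $\partial K$, it lands in $\partial\bbD^I\times E'$.
  Any other unit cube of $K$ uses the first or the last interval in some
  directions, and the middle interval in the others. The map $\rho$ is constant in
  the former and the labelling is constant in the latter, so it lands in
  $\partial\bbD^I\otimes E$.

  Given $P\to Z$, extend the composite $\Lambda\to Z$ to $K\times E'$ and restrict
  along $a$. The resulting map $\bbD^I\times E'\to Z$ agrees with the given one on
  $\partial\bbD^I\times E'$ and on $\bbD^I\times\{0\}$.
\end{proof}

For $Z\in\clT$, let $RZ$ be the geometric realisation of the simplicial presheaf
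$Z^{E[\bullet]}$. Since $E[0]$ is a point, there is a natural map $Z\to RZ$.

\begin{lemma}\label{lem:step}
  The presheaf $RZ$ is a multiple Segal space, the map $Z\to RZ$ is a trivial
  fibration, and $R$ inverts $Z\to Z^E$.
\end{lemma}

\begin{proof}
  For a simplicial subset $S\subseteq\Delta^m$, let $E[S]\subseteq E[m]$ consist
  of the labellings whose labels span a face in $S$. The functor $E[-]$ preserves
  intersections of faces, so $E[S]$ is the colimit of the $E[n]$ over the
  simplices of $S$. Let $S=\Lambda^m_j$, and consider the map
  $E[m]\otimes E\to E[m]$ that keeps a label where the second label is $1$, and
  replaces it by $j$ otherwise. This map exhibits $E[S]\subseteq E[m]$ as a
  retract of its pushout-product with $\{0\}\subseteq E$. By
  Lemma~\ref{lem:collar}, it follows that
  \[
    \Map(\bbD^I\otimes E[\bullet],Z)\to\Map(\partial\bbD^I\otimes E[\bullet],Z)
  \]
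  is a Kan fibration. By (K) and induction on cells, the comparison map
  \[
    \lvert\Map(A\otimes E[\bullet],Z)\rvert\to\Map(A,RZ)
  \]
  is an equivalence for every finite cubical $A$. Taking $A=\Pos G$ shows that
  $RZ$ is a multiple Segal space.

  By (K) again, the space of fillers in $RZ$ of a boundary $b$ from $Z$ is the
  realisation of the fibre of the Kan fibration above. The vertices of that fibre
  are the fillers of $b$ in $Z$, so $Z\to RZ$ is a trivial fibration.

  Finally, evaluation at $0$ gives a map
  \[
    \Map(\bbD^I\otimes E[\bullet]\otimes E,Z)\to\Map(\bbD^I\otimes E[\bullet],Z),
  \]
  whose relative matching maps are surjective by Lemma~\ref{lem:collar}. Hence $R$
  inverts $Z^E\to Z$, and therefore its section $Z\to Z^E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
  We first show that $L$ inverts the trivial fibrations. By
  Lemma~\ref{lem:reduction}, it suffices to consider a trivial fibration
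  $p:C\to G$ from a cell complex of $\clT$. Let $s$ be a section. As
  $\{0,1\}\subseteq E$ is a monomorphism of cubical presheaves, the map
  $C^E\times_{G^E}G\to C\times_GC$ is a trivial fibration. Lifting $(\id,sp)$
  gives a map $C\to C^E$. Its composite with $C^E\to(LC)^E\simeq LC$ shows that
  $L(sp)$ is homotopic to the identity.

  Given $Z$, let $Z_0=Z$ and $Z_{\alpha+1}=RZ_\alpha$, and take colimits at limit
  ordinals. The map $Z\to Z_{\omega_1}$ is a trivial fibration by
  Lemma~\ref{lem:step} and compactness of cubes and their boundaries. The presheaves
  $G\otimes E$ are countable, so $Z_{\omega_1}\to(Z_{\omega_1})^E$ is the colimit
  of the maps $Z_\alpha\to(Z_\alpha)^E$. Each successor step in this diagram of
  maps factors through the equivalence $RZ_\alpha\to R((Z_\alpha)^E)$, by way of
  the comparison map $R((Z_\alpha)^E)\to(RZ_\alpha)^E$. The colimit is therefore
  an equivalence. So $Z_{\omega_1}$ is complete, and $Z_{\omega_1}\simeq LZ$ by
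  the first paragraph.

  Finally, suppose that $\Map(-,Z)$ inverts all trivial fibrations. Then
  $Z\to LZ$ is a trivial fibration between two objects that are local for the
  trivial fibrations. It is thus an equivalence, and $Z$ is complete.
\end{proof}

\end{document}
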